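\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Derived equivalences in defining characteristic:\\ the projective line and groups of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
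\maketitle

\subsection*{Abstract}
We determine in closed form a derived equivalence between the full defect blocks of $SL_2(q)$ in defining characteristic and the group algebra of a Borel subgroup. It is given by the cohomology of line bundles on the projective line, and it answers Rouquier's request for a geometric proof of Brou\'e's conjecture for these groups. It comes from a new criterion for lifting stable equivalences, in which the simple modules are replaced by an arbitrary triangular family of modules.

The same geometry gives an equivalence exchanging the two full defect blocks. We prove that this has no analogue in higher rank: for a simply connected simple group of any type other than $A_1$, and for large $q$, no other block is even perfectly isometric to the principal block.

\section{Introduction}

Brou\'e's abelian defect conjecture \cite{Broue} predicts that a block with abelian defect groups is derived equivalent to its Brauer correspondent. For groups of Lie type in non-defining characteristic, the equivalence is expected to come from the cohomology of Deligne--Lusztig varieties. In defining characteristic the only simple groups concerned are those of type $A_1$, and no such description has been available.

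The conjecture for $SL_2(q)$ was proved by Chuang \cite{Chuang} for the principal block of $SL_2(p^2)$, and by Okuyama \cite{Okuyama} and Yoshii \cite{Yoshii} in general. The general proof passes through a long chain of algebras, each defined as the endomorphism ring of a tilting complex over the previous one. Wong \cite{Wong2} showed that the resulting equivalence is a composition of perverse equivalences, and Huang, Li and Zhang \cite{HLZ} proved a refinement over smaller coefficient rings. By another chain of tilts, Wong \cite{Wong} obtained a perverse autoequivalence which exchanges the two full defect blocks when $q$ is odd.

Rouquier \cite[\S1]{Rouquier} raises two problems about this picture. The first is to find a proof for $SL_2(q)$ that is connected with the geometry of the group. The second is to understand, for groups of higher rank, how a block is related to the principal block when the two have the same number of simple modules. His model case is $SL_r(q)$ with $r$ a prime dividing $q-1$, where the corresponding blocks of the proper local subgroups are isomorphic.

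In this article we solve the first problem. Let $H$ be a Borel subgroup of $G=SL_2(q)$. It fixes one point of $\PP^1(\F_q)$; let $D$ be the divisor formed by the other $q$ points. For $0\le a\le q-2$ the two complexes of $H$-modules
\[
\RG(\PP^1,\OO(a))\qquad\text{and}\qquad \RG(\PP^1,\OO(a)(-D))
\]
have cohomology of dimensions $a+1$ and $q-1-a$. We show that induction lifts to a unique derived equivalence which, for each $a$, sends the smaller of the two to the $G$-module $\RG(\PP^1,\OO(a))$ (Theorem \ref{main}). On Grothendieck groups it acts as Harish-Chandra induction on half of the non-trivial simple $H$-modules, and as Deligne--Lusztig induction from the non-split torus on the other half. In the same way, replacing $\OO(a)$ by $\OO(a-q)$ defines an equivalence that exchanges the blocks (Theorem \ref{exchange}). The existence of derived equivalences between these blocks is due to the authors cited above. What is new is their closed form, and a proof that uses no intermediate algebras and no computation of extension groups.

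For the second problem, the natural guess is that the blocks are derived equivalent, as they are for $SL_2(q)$. We show that this is false in every other type. If $\bG$ is simple, simply connected and not of type $A_1$, and $q$ is large in terms of the root system, then no other block of $\bG(q)$ is perfectly isometric to the principal block (Theorem \ref{higher}). This excludes derived equivalences over a $p$-adic ring, and hence splendid equivalences. We do not treat small $q$, or arbitrary equivalences over the residue field, except for one example in Section \ref{examples}.

Our main tool is Theorem \ref{lifting}, which applies to all symmetric algebras. The method of Okuyama and Rickard \cite{Rickard02} lifts a stable equivalence once the images of the \emph{simple} modules have been lifted to suitable complexes. These complexes are usually complicated. We show that it is necessary and sufficient to lift the images of any one triangular family, such as a family of Weyl modules. For $SL_2(q)$ the lifts are then modules placed in two adjacent degrees.

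Throughout, $\F$ is an algebraically closed field of characteristic $p$, and $q$ is a power of $p$. Algebras and modules are finite dimensional over $\F$, and modules are left modules. We write $X^*$ for the $\F$-dual of $X$. The \emph{co-cone} of a morphism is its cone shifted by $[-1]$.

\section{Categories and Equivalences}

The stable module category of a symmetric algebra $A$ is the quotient of $D^b(A)$ by the perfect complexes. Denote the quotient functor by $\pi$. Two complexes are \emph{stably isomorphic} if their images under $\pi$ are isomorphic. We put
\[
\Hom^n(X,Y)=\Hom_{D^b(A)}(X,Y[n]),\qquad \PHom^n(X,Y)=\Hom(\pi X,\pi Y[n]).
\]

In this section $A$ and $B$ are symmetric algebras without simple projective modules, and $F=M\otimes_A-$ is a stable equivalence of Morita type from $A$ to $B$. A \emph{lift} of $F$ is an equivalence $\Phi:D^b(A)\to D^b(B)$ given by a two-sided tilting complex which is stably isomorphic to $M$ as a complex of bimodules. A lift satisfies $\pi\Phi\cong F\pi$. Lifts are taken up to isomorphism. We shall use two known theorems.

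\begin{theorem}[Linckelmann {\cite[Theorem 2.1]{Linckelmann}}]\label{Lin}
If $F$ sends every simple module to a module stably isomorphic to a simple one, then $M$ is the direct sum of an invertible bimodule and a projective bimodule.
\end{theorem}

\begin{theorem}[Rickard {\cite[Theorem 5.1]{Rickard02}}]\label{Ric}
Let $Y_1,\dots,Y_m$ generate $D^b(B)$ as a triangulated category. Suppose that $\Hom^n(Y_i,Y_j)=0$ for $n<0$ and that $\dim\Hom(Y_i,Y_j)=\delta_{ij}$. Then there are a symmetric algebra $C$ and an equivalence $D^b(B)\to D^b(C)$ sending the $Y_i$ to the simple $C$-modules.
\end{theorem}

Together they give the Okuyama--Rickard criterion \cite[Theorem 6.1]{Rickard02}, which we need in the following form.

\begin{corollary}\label{OR}
Let $S_1,\dots,S_m$ be the simple $A$-modules. If the $Y_i$ are as in Theorem \ref{Ric} and $Y_i$ is stably isomorphic to $F(S_i)$, then $F$ has a unique lift $\Phi$ with $\Phi(S_i)\cong Y_i$ for all $i$.
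\end{corollary}

\begin{proof}
By \cite{Rickard91}, the equivalence $\Psi$ in Theorem \ref{Ric} can be taken to be given by a two-sided tilting complex, and it is then a lift of a stable equivalence of Morita type $N\otimes_B-$. No simple $C$-module is projective, since no $Y_i$ is perfect. By Theorem \ref{Lin}, $N\otimes_BM$ is stably isomorphic to an invertible bimodule $L$. Take $\Phi=\Psi^{-1}\circ(L\otimes_A-)$.

If $\Phi'$ is another such lift, then $\Phi^{-1}\Phi'$ fixes the simple modules, so it is given by an invertible bimodule. That bimodule is stably isomorphic to $A$, and neither has a projective summand. Hence it is isomorphic to $A$.
\end{proof}

\subsection{Tight pairs}

We first measure the difference between derived and stable morphisms. The next lemma is a form of Tate duality (cf.\ \cite{Buchweitz}).

\begin{lemma}\label{Tate}
For $X,Y\in D^b(A)$ and $n\in\mathbb Z$ there is an exact sequence
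\[
\Hom^{-n}(Y,X)^*\to\Hom^n(X,Y)\xrightarrow{\ \pi\ }\PHom^n(X,Y)\to\Hom^{-n-1}(Y,X)^*.
\]
\end{lemma}

\begin{proof}
Take an injective resolution of $X$, and let $I$ be its brutal truncation in degrees less than $t$, where $t$ is large. There is a triangle $K[-t]\to X\to I\leadsto$ with $K$ a module and $I$ perfect. For $i=n$ and $i=n+1$ we have
\[
\Hom^i(I,Y)\cong\Hom^{-i}(Y,I)^*\cong\Hom^{-i}(Y,X)^*.
\]
The first isomorphism holds because $A$ is symmetric \cite[Corollary 3.2]{Rickard02}, and the second because $t$ is large. Also for large $t$, the functor $\pi$ identifies $\Hom^n(K[-t],Y)$ with $\PHom^n(K[-t],Y)\cong\PHom^n(X,Y)$. Now apply $\Hom^n(-,Y)$ to the triangle.
\end{proof}

\begin{definition}
Two complexes $X$ and $Y$, possibly equal, form a \emph{tight pair} if
\begin{enumerate}
\item $\Hom^n(X,Y)=0=\Hom^n(Y,X)$ for all $n<0$, and
\item $\pi$ is injective on $\Hom(X,Y)$ and on $\Hom(Y,X)$.
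\end{enumerate}
\end{definition}

Lemma \ref{Tate} gives the following at once.

\begin{lemma}\label{tight}
Suppose that $X$ and $Y$ satisfy condition 1.
\begin{enumerate}
\item The map $\Hom^n(X,Y)\to\PHom^n(X,Y)$ is surjective for $n=0$ and bijective for $n>0$. For a tight pair it is therefore bijective for all $n\ge0$.
\item The pair is tight if $\Hom(X,Y)=0$ or $\Hom(Y,X)=0$. It is also tight if $X=Y$ is not perfect and $\End(X)=\F$.
\end{enumerate}
\end{lemma}

Tightness is not preserved by cones in general. However, when it is preserved on one side of a stable equivalence, it is preserved on the other.

\begin{lemma}\label{cone}
Let $f:X_1\to X_2$ in $D^b(A)$ and $g:Y_1\to Y_2$ in $D^b(B)$ be morphisms such that $\pi(g)$ and $F\pi(f)$ are isomorphic as arrows. Let $X_3$, $Y_3$ be their cones, or else their co-cones. Let $N\in D^b(A)$, and let $N'\in D^b(B)$ be stably isomorphic to $F(N)$. If $N$ is tight with $X_1$, $X_2$ and $X_3$, and $N'$ is tight with $Y_1$ and $Y_2$, then $N'$ is tight with $Y_3$.
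\end{lemma}

\begin{proof}
For every $n$, the linear maps
\[
\Hom^n(X_2,N)\to\Hom^n(X_1,N)\qquad\text{and}\qquad\Hom^n(Y_2,N')\to\Hom^n(Y_1,N')
\]
are isomorphic. Indeed, for $n<0$ all four spaces vanish, and for $n\ge0$ they are the stable morphism spaces, which $F$ identifies. The long exact sequences now give
\[
\dim\Hom^n(Y_3,N')=\dim\Hom^n(X_3,N)\qquad\text{for all }n.
\]
The same holds with the two arguments exchanged. So $Y_3$ and $N'$ satisfy condition 1, and $\pi$ is surjective on $\Hom(Y_3,N')$. Since $Y_3$ is stably isomorphic to $F(X_3)$,
\[
\dim\Hom(Y_3,N')=\dim\Hom(X_3,N)=\dim\PHom(X_3,N)=\dim\PHom(Y_3,N').
\]
Hence $\pi$ is injective on $\Hom(Y_3,N')$, and likewise on $\Hom(N',Y_3)$.
\end{proof}

\subsection{Triangular families}

\begin{definition}
A list $X_1,\dots,X_m$ of $A$-modules is a \emph{triangular family} if the simple $A$-modules can be numbered $S_1,\dots,S_m$ so that, for every $i$,
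\begin{enumerate}
\item $S_i$ occurs once in $X_i$, and every other composition factor is an $S_j$ with $j<i$;
\item the socle of $X_i$ is $S_i$ (\emph{socle type}), or the head of $X_i$ is $S_i$ (\emph{head type}).
\end{enumerate}
\end{definition}

The two types may be mixed in one family. This will be essential for the Borel subgroup.

\begin{lemma}\label{family}
A triangular family generates $D^b(A)$ as a triangulated category. Each $X_i$ is non-projective with $\End(X_i)=\F$, and every pair $X_i,X_j$ is tight.
\end{lemma}

\begin{proof}
By induction, $X_1,\dots,X_i$ generate $S_1,\dots,S_i$. Suppose that $X_i$ is of socle type; the head type is dual. The image of any non-zero map into $X_i$ contains $S_i$. So $\Hom(X_j,X_i)=0$ for $j<i$, and an endomorphism of $X_i$ that kills the socle is zero. Thus $\End(X_i)=\F$. The projective cover of $S_i$ has $S_i$ both as head and as socle, and is not simple, so $X_i$ is not projective. Tightness follows from Lemma \ref{tight}.
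\end{proof}

\begin{theorem}\label{lifting}
Let $X_1,\dots,X_m$ be a triangular family of $A$-modules. Let $Y_i\in D^b(B)$ be stably isomorphic to $F(X_i)$. The following are equivalent.
\begin{enumerate}
\item The $Y_i$ generate $D^b(B)$ as a triangulated category, and every pair $Y_i,Y_j$ (including $i=j$) is tight.
\item $F$ has a lift $\Phi$ with $\Phi(X_i)\cong Y_i$ for all $i$.
\end{enumerate}
When they hold, $\Phi$ is unique.
\end{theorem}

\begin{proof}
A derived equivalence preserves tightness, so 2 implies 1 by Lemma \ref{family}. We prove the converse and the uniqueness by induction on the sum of the lengths of the $X_i$.

If all the $X_i$ are simple, then $\Hom(Y_i,Y_j)\cong\PHom(S_i,S_j)$ has dimension $\delta_{ij}$, and Corollary \ref{OR} applies.

Otherwise let $i$ be minimal such that $X_i$ is not simple. We assume that $X_i$ is of socle type. For the head type, reverse the arrows and use cones in place of co-cones. The head of $X_i$ does not contain $S_i$, so there is an exact sequence
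\[
0\to K\to X_i\xrightarrow{\ f\ }X_j\to0\qquad\text{with } j<i \text{ and } X_j=S_j.
\]
Replacing $X_i$ by $K$ gives a triangular family of smaller total length. By Lemma \ref{family}, $K$ is tight with itself and with $X_l$ for $l\ne i$. It is also tight with $X_i$, because $\End(X_i)=\F$ forces $\Hom(X_i,K)=0$.

Fix stable isomorphisms $Y_l\cong F(X_l)$. As $Y_i,Y_j$ is a tight pair, $F\pi(f)$ is the image of a unique morphism $g:Y_i\to Y_j$. Let $K'$ be the co-cone of $g$. It is stably isomorphic to $F(K)$. Lemma \ref{cone} with $(N,N')=(X_l,Y_l)$ shows that $K'$ is tight with every $Y_l$, including $Y_i$ and $Y_j$. A second application, with $(N,N')=(K,K')$, shows that $K'$ is tight with itself. Replacing $Y_i$ by $K'$ does not change the triangulated subcategory generated. So the new families satisfy 1, and by induction there is a unique lift sending $K$ to $K'$ and $X_l$ to $Y_l$ for $l\neq i$.

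It remains to show that a lift $\Phi$ with $\Phi(X_j)\cong Y_j$ satisfies $\Phi(X_i)\cong Y_i$ if and only if it satisfies $\Phi(K)\cong K'$. The stable endomorphism rings of $Y_i$, $Y_j$ and $K'$ are all $\F$. So any stable isomorphisms used to identify these objects are unique up to scalars.

Suppose that $\Phi(X_i)\cong Y_i$, and view $\Phi(f)$ as a morphism $Y_i\to Y_j$. Its image under $\pi$ is a non-zero scalar multiple of $\pi(g)$. By tightness $\Phi(f)$ is the same multiple of $g$, and so $\Phi(K)\cong K'$.

Conversely, suppose that $\Phi(K)\cong K'$. Let $\delta:X_j\to K[1]$ and $\delta':Y_j\to K'[1]$ be the connecting morphisms. Both $\pi\Phi(\delta)$ and $\pi(\delta')$ are isomorphic to $F\pi(\delta)$ as arrows, so they agree up to a non-zero scalar. Since $\pi$ is injective on $\Hom^1(Y_j,K')$, so do $\Phi(\delta)$ and $\delta'$. Their co-cones are $\Phi(X_i)$ and $Y_i$, which are therefore isomorphic.
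\end{proof}

\begin{remark}
In particular, a stable equivalence of Morita type lifts whenever it carries one triangular family to another, whatever it does to the two orderings. Theorem \ref{Lin} deals with the case in which both families consist of simple modules.
\end{remark}

\section{Representations of $G$ and $H$}

Let $G=SL_2(q)$. Let $H$ be its subgroup of upper triangular matrices and $P$ the subgroup of unitriangular matrices. Then $P$ is a trivial intersection Sylow $p$-subgroup with normaliser $H$. Let $\B$ be the sum of the blocks of $\F G$ other than the Steinberg block. By Green correspondence, induction (followed by projection to $\B$) and restriction are inverse stable equivalences of Morita type between $\F H$ and $\B$. We denote them by $\Ind$ and $\Res$.

\subsection{$\F G$-modules and $\F H$-modules}

The group $G$ acts on $\F[x,y]$ through its natural module, so that
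\[
h=\begin{pmatrix}\alpha^{-1}&\beta\\0&\alpha\end{pmatrix}\quad\text{acts by}\quad hx=\alpha^{-1}x,\quad hy=\beta x+\alpha y .
\]
As in \cite{Wong}, $U_i$ is the one-dimensional $\F H$-module on which $h$ acts by $\alpha^i$. The $U_i$, with $i$ taken modulo $q-1$, are the simple $\F H$-modules.

Let $\nabla_a$ be the module of homogeneous polynomials of degree $a$, and put $\Delta_a=\nabla_a^*$. The monomials give a filtration showing that both have $H$-composition factors
\begin{equation}\label{weights}
U_{-a},\ U_{-a+2},\ \dots,\ U_{a-2},\ U_a .
\end{equation}
As a module for the algebraic group $SL_2$, $\nabla_a$ has a simple submodule $L(a)$, and its other composition factors are of the form $L(b)$ with $b<a$. By Steinberg's theorem \cite[Theorem 2.11]{Humphreys}, the restrictions $S_a$ of $L(a)$ to $G$, for $0\le a\le q-2$, are the distinct simple $\B$-modules. They are self-dual. When $p$ is odd, each of $\B$ and $\F H$ has two blocks, distinguished by the parity of the index. When $p=2$, each has one block.

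\subsection{Triangles from the projective line}

Let $\PP^1=\operatorname{Proj}\F[x,y]$. The line bundles $\OO(a)$ are $G$-equivariant and the canonical bundle is $\OO(-2)$. By Serre duality,
\begin{equation}\label{coh}
\RG(\PP^1,\OO(a))=\nabla_a,\qquad\RG(\PP^1,\OO(-a-2))\cong\Delta_a[-1]\qquad(a\ge0).
\end{equation}
The polynomial $\xi=y^q-x^{q-1}y$ satisfies $h\xi=\alpha\xi$. Its zero divisor $D$ consists of the $q$ points with $x\ne0$ and $y/x\in\F_q$, and $P$ permutes these points simply transitively.

\begin{lemma}\label{SES}
For $0\le a\le q-2$ we have $\RG(\PP^1,\OO(a)(-D))\cong(U_1\otimes\Delta_{q-2-a})[-1]$, and there is an exact sequence of $\F H$-modules
\[
0\to\nabla_a\to Q_a\to U_1\otimes\Delta_{q-2-a}\to0
\]
in which $Q_a$ is free of rank one over $\F P$. In particular, $U_1\otimes\Delta_{q-2-a}$ is stably isomorphic to $\nabla_a[1]$ over $\F H$.
\end{lemma}

\begin{proof}
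Multiplication by $\xi$ is an $H$-equivariant isomorphism $U_1\otimes\OO(a-q)\to\OO(a)(-D)$. So the first assertion follows from \eqref{coh}. Take the cohomology of
\[
0\to\OO(a)(-D)\to\OO(a)\to\OO(a)|_D\to0,
\]
and put $Q_a=H^0(D,\OO(a))$. Since $D$ is a free $P$-orbit, $Q_a$ is free of rank one over $\F P$, and hence projective over $\F H$.
\end{proof}

\begin{remark}
As a sequence of vector spaces, this is the classical duality between Reed--Solomon codes.
\end{remark}

\subsection{Three triangular families}

\begin{lemma}\label{Gfamily}
For $0\le a\le q-2$, the $\F H$-module $\nabla_a$ has socle $U_{-a}$, and the $\F H$-module $\Delta_a$ has head $U_a$. The lists $\nabla_0,\dots,\nabla_{q-2}$ and $\Delta_0,\dots,\Delta_{q-2}$ are triangular families of $\B$-modules, of socle type and head type respectively.
\end{lemma}

\begin{proof}
By Lemma \ref{SES}, $\nabla_a$ embeds in $\F P$ as a $P$-module, so its space of $P$-fixed vectors is the line $\F x^a$. Every non-zero $H$-submodule or $G$-submodule contains this line. So the $H$-socle is $U_{-a}$ and the $G$-socle is $S_a$. The statements about $\Delta_a$ follow by duality.
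\end{proof}

Put
\[
c=\lfloor(q-2)/2\rfloor,\qquad d=q-2-c,\qquad J=\{-c,\dots,d\}.
\]
Then $c\le d\le c+1$, and $J$ is a complete set of residues modulo $q-1$. For $j\in J$ define the $\F H$-module
\[
X_j=\begin{cases}\nabla_{-j}&\text{if }j\le0,\\ U_1\otimes\Delta_{j-1}&\text{if }j\ge1.\end{cases}
\]

\begin{lemma}\label{Hfamily}
With $J$ ordered as $0,1,-1,2,-2,\dots$, the $X_j$ form a triangular family of $\F H$-modules.
\end{lemma}

\begin{proof}
For $0\le a\le c$, the module $X_{-a}$ has socle $U_{-a}$. By \eqref{weights} its other composition factors have indices $-a+2,\dots,a$. These lie in $J$ and precede $-a$. For $1\le j\le d$, the module $X_j$ has head $U_j$, and its other composition factors have indices $2-j,4-j,\dots,j-2$. These lie in $J$ and precede $j$.
\end{proof}

\section{Derived equivalences of $SL_2(q)$}

\subsection{Main construction and proof}

\begin{theorem}\label{main}
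Induction has a unique lift $\Phi:D^b(\F H)\to D^b(\B)$ such that
\begin{align*}
\Phi\bigl(\RG(\PP^1,\OO(a))\bigr)&\cong\RG(\PP^1,\OO(a))&&\text{for }0\le a\le c,\\
\Phi\bigl(\RG(\PP^1,\OO(a)(-D))\bigr)&\cong\RG(\PP^1,\OO(a))&&\text{for }c<a\le q-2.
\end{align*}
It restricts to a derived equivalence between each block of $\B$ and its Brauer correspondent.
\end{theorem}

\begin{proof}
For $j\in J$ put
\[
Y_j=\begin{cases}\nabla_{-j}&\text{if }j\le0,\\ \nabla_{q-1-j}[1]&\text{if }j\ge1.\end{cases}
\]
By Lemma \ref{SES}, $Y_j$ is stably isomorphic to $\Ind(X_j)$, and the displayed conditions say exactly that $\Phi(X_j)\cong Y_j$. In view of Lemma \ref{Hfamily}, it suffices to check condition 1 of Theorem \ref{lifting}.

The $Y_j$ are the modules $\nabla_b$ with $0\le b\le c$ and the complexes $\nabla_a[1]$ with $c<a\le q-2$. By Lemmas \ref{Gfamily} and \ref{family} they generate $D^b(\B)$, and any two lying in the same degree form a tight pair.

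Consider a mixed pair $\nabla_b$, $\nabla_a[1]$, so that $b<a$. We have $\Hom^n(\nabla_a[1],\nabla_b)=0$ for all $n\le0$, for degree reasons. In the other direction the only negative degree to consider is
\[
\Hom^{-1}(\nabla_b,\nabla_a[1])=\Hom_G(\nabla_b,\nabla_a).
\]
This vanishes because the socle $S_a$ of $\nabla_a$ is not a composition factor of $\nabla_b$. By Lemma \ref{tight} the pair is tight.

Finally, $\Phi$ matches blocks in the same way as induction does, that is, by the Brauer correspondence.
\end{proof}

Let $T$ and $T'$ be a split and a non-split maximal torus of $G$. On either torus, choose one of the two eigenvalue characters, lift it to characteristic zero, and write $\theta^j$ for its $j$-th power.

\begin{proposition}\label{characters}
We have $\Phi(U_0)\cong S_0$. For $1\le a\le c$ and $1\le j\le d$, the Brauer characters of $\Phi(U_{-a})$ and $\Phi(U_j)$ are the reductions of the Deligne--Lusztig characters $R_T(\theta^a)$ and $R_{T'}(\theta^j)$ respectively.
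\end{proposition}

\begin{proof}
The first statement is the case $a=0$ of Theorem \ref{main}. Put $\nabla_{-1}=0$. By \eqref{weights}, $[U_{-a}]=[X_{-a}]-[X_a]$ and $[U_j]=[X_j]-[\nabla_{j-2}]$ in the Grothendieck group of $\F H$. Hence
\[
[\Phi(U_{-a})]=[\nabla_a]+[\nabla_{q-1-a}],\qquad[\Phi(U_j)]=-[\nabla_{j-2}]-[\nabla_{q-1-j}].
\]
These classes have dimensions $q+1$ and $1-q$, and the required central characters. On a non-central semisimple element with lifted eigenvalues $\lambda^{\pm1}$, the Brauer character of $\nabla_b$ is $(\lambda^{b+1}-\lambda^{-b-1})/(\lambda-\lambda^{-1})$. If $\lambda^q=\lambda$, the two classes take the values $\lambda^a+\lambda^{-a}$ and $0$. If $\lambda^q=\lambda^{-1}$, they take the values $0$ and $\lambda^j+\lambda^{-j}$. These are the values of $R_T(\theta^a)$ and $R_{T'}(\theta^j)$.
\end{proof}

\subsection{Exchange of blocks and splendid lifts}

The next theorem gives in closed form an autoequivalence of the kind found in \cite{Wong}.

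\begin{theorem}\label{exchange}
The stable autoequivalence $\Ind\circ(U_{-1}\otimes-)\circ\Res$ of $\B$ has a unique lift $\Theta$ such that
\[
\Theta\bigl(\RG(\PP^1,\OO(a))\bigr)\cong\RG(\PP^1,\OO(a-q))\qquad\text{for }0\le a\le q-2.
\]
For odd $p$ it exchanges the two blocks of $\B$.
\end{theorem}

\begin{proof}
By Lemma \ref{SES}, the stable autoequivalence sends $\nabla_a$ to $\Delta_{q-2-a}[-1]=\RG(\PP^1,\OO(a-q))$. By Lemmas \ref{Gfamily} and \ref{family}, these complexes generate $D^b(\B)$ and are pairwise tight. Apply Theorem \ref{lifting} to the family $\nabla_0,\dots,\nabla_{q-2}$. For odd $p$, the integers $a$ and $q-2-a$ have opposite parity.
\end{proof}

Let $\mathbb O$ be a complete discrete valuation ring of characteristic zero with residue field $\F$, containing enough roots of unity. The following argument is standard.

\begin{corollary}\label{splendid}
The equivalences $\Phi$ and $\Theta$ are given by splendid Rickard complexes, and they lift to $\mathbb O$.
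\end{corollary}

\begin{proof}
In both cases the stable equivalence is given by a direct summand $M$ of a bimodule induced from a one-dimensional module of the diagonal copy of $H$. So $M$ is a $p$-permutation bimodule, relatively projective to the diagonal copy of $P$.

The two-sided tilting complex can be represented by a bounded complex $Z$ whose terms in non-zero degrees are projective bimodules. To see this, truncate a projective resolution far to the left, and move the non-projective term to the right by repeated push-outs along its injective hull. Then $Z^0$ is stably isomorphic to $M$, so it is a summand of the sum of $M$ and a projective bimodule.

The tensor products of $Z$ with $Z^*$, in either order, have projective terms outside degree $0$ and homology only in degree $0$. Projective bimodules are injective, so these complexes are homotopy equivalent to their homology. Thus $Z$ is a splendid Rickard complex. Such complexes lift to $\mathbb O$ by \cite[Theorem 5.2]{Rickard96}; see also \cite[\S9.7]{LinBook}.
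\end{proof}

\section{Groups of higher rank}

In this section $\bG$ is a simple simply connected algebraic group in characteristic $p$, and $\phi$ is the Frobenius endomorphism of an $\F_q$-structure on it. We now write $G=\bG^\phi$ and $Z=Z(G)$. Apart from the Steinberg block, whose central character is trivial, $G$ has exactly one $p$-block $\B_\zeta$ for each linear character $\zeta$ of $Z$ \cite[Theorem 8.5]{Humphreys}. The principal block is $\B_1$. All implied constants below, and the meaning of ``large'', depend only on the root system.

\begin{theorem}\label{higher}
Suppose that $\bG$ is not of type $A_1$ and that $q$ is large. If $\zeta\ne1$, there is no perfect isometry between $\B_\zeta$ and $\B_1$. In particular, these blocks are not derived equivalent over $\mathbb O$.
\end{theorem}

In type $A_1$ the blocks are derived equivalent over $\mathbb O$, by Corollary \ref{splendid}. For a class function $\chi$ on $G$, put
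\[
\nu(\chi)=\frac1{|G|}\sum_{g\text{ semisimple}}|\chi(g)|^2,\qquad\sigma(\chi)=\langle\chi,\chi\rangle-\nu(\chi).
\]
A derived equivalence over $\mathbb O$ induces a perfect isometry. A perfect isometry is a bijection with signs between irreducible characters, and it commutes with setting a class function to zero on the $p$-singular elements \cite{Broue}. It therefore preserves the number of simple modules and the number
\[
\nu(\B_\zeta)=\min\{\nu(\chi)\mid\chi\text{ an irreducible character in }\B_\zeta\}.
\]
We shall see that one of these two invariants always separates $\B_\zeta$ from $\B_1$.

\subsection{Reduction to type $A$}

The numbers of simple modules are compared in \cite[\S4]{Rouquier}. We give a short proof of the part we need. As usual, $SL_r(\varepsilon q)$ means $SL_r(q)$ for $\varepsilon=1$ and $SU_r(q)$ for $\varepsilon=-1$, and similarly for $GL_r$.

\begin{lemma}\label{reduction}
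Let $q$ be large and $\zeta\ne1$. If $\B_\zeta$ and $\B_1$ have the same number of simple modules, then $G=SL_r(\varepsilon q)$, where $r$ divides $q-\varepsilon$, $r$ is a power of a prime $\ell$, and $\zeta$ has order $\ell$.
\end{lemma}

\begin{proof}
The group $Z$ acts on the semisimple classes of $G$ by multiplication. The Brauer characters with central character $\zeta$ span the functions $f$ on these classes with $f(zs)=\zeta(z)f(s)$. So their number equals the number of $Z$-orbits whose stabiliser lies in $\ker\zeta$. Allowing for the Steinberg module, the hypothesis says that exactly one orbit has a stabiliser not contained in $\ker\zeta$.

By \cite{Steinberg}, the fundamental characters identify the semisimple classes of $\bG$ with an affine space, and those of $G$ with its $\phi$-fixed points. An element $z\in Z$ multiplies the $i$-th coordinate by $\omega_i(z)$, where $\omega_i$ is the $i$-th fundamental weight. If $\omega_i(z)=1$ for some $i$, the fixed space of $z$ is a non-zero $\phi$-stable coordinate subspace. Then $z$ fixes at least $q$ classes of $G$, and these make up more than one orbit when $q>|Z|$.

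So $\omega_i(z)\ne1$ for all $i$ and all $z\notin\ker\zeta$. Outside type $A$ some fundamental weight lies in the root lattice, so $\bG=SL_r$. There $\omega_i(z)=z^i$ for $1\le i<r$, so every $z\notin\ker\zeta$ has order $r$. Thus $Z$ is cyclic of order $r$, which gives $r\mid q-\varepsilon$, and $\ker\zeta$ contains every proper subgroup of $Z$. The remaining assertions follow.
\end{proof}

\subsection{Norms on the $p$-singular elements}

From now on $G=SL_r(\varepsilon q)$ with $r\ge3$ and $r\mid q-\varepsilon$. Put $\tilde G=GL_r(\varepsilon q)$. The determinant maps the centraliser of any semisimple element onto $\det\tilde G$. So semisimple elements of $G$ that are conjugate in $\tilde G$ are conjugate in $G$.

Let $\bT$ be a $\phi$-stable maximal torus of $GL_r$. Put $T=\bT\cap G$, and let $W$ be the group of $\phi$-fixed elements in the Weyl group of $\bT$. Call a root $\alpha$ of $\bT$ \emph{rational} if its kernel is $\phi$-stable. For such a root put $T_\alpha=T\cap\ker\alpha$. As $r\geq3$, this is the group of $\phi$-fixed points of the torus $\ker\alpha\cap SL_r$, which has dimension $r-2$.

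\begin{lemma}\label{norm}
Let $\theta$ be a linear character of $\bT^\phi$, let $R$ be the restriction to $G$ of the Deligne--Lusztig character $R_{\bT}(\theta)$, and put $f=\sum_{w\in W}\theta^w$. Then
\[
\sigma(R)=\frac1{2q|W|}\sum_\alpha\langle f,f\rangle_{T_\alpha}+O(q^{-2}),
\]
where $\alpha$ runs over the rational roots up to sign. In particular $\sigma(R)=O(q^{-1})$.
\end{lemma}

\begin{proof}
Let $s\in G$ be semisimple and $C=C_{\tilde G}(s)$. The character formula \cite[Theorem 4.2]{DL} says that, for unipotent $u\in C$,
\begin{equation}\label{formula}
R(su)=\sum_t\theta(t)Q_t(u).
\end{equation}
Here $t$ runs over the conjugates of $s$ in $T$, of which there are at most $r!$, and each $Q_t$ is a Green function of $C$. The class of $s$ contributes
\[
\frac1{|C\cap G|}\sum_{u\ne1}|R(su)|^2
\]
to $\sigma(R)$. By the orthogonality relations for Green functions \cite[Theorem 6.9]{DL}, this is $O(q^{1-r})$. It is zero if $s$ is regular or has no conjugate in $T$. There are $O(q^{r-3})$ elements of $T$ killed by two linearly independent roots, so their classes contribute $O(q^{-2})$ in total.

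Now let $s\in T$ be killed by exactly one pair of roots $\pm\alpha$. Then $\alpha$ is rational, and $C\cap G$ has order $q(q^2-1)|T_\alpha|$. It has $q^2-1$ non-trivial unipotent elements. They are regular, so every Green function takes the value $1$ on them.

The conjugates of $s$ in $T$ are the $\phi$-fixed elements of the form $w(s)$, with $w$ in the full Weyl group. For such $w$, the element $w^{-1}\phi(w)$ lies in the stabiliser $\{1,s_\alpha\}$ of $s$. It is an even permutation, so it is $1$. Hence these conjugates form one $W$-orbit, of size $|W|/2$, and \eqref{formula} gives $R(su)=f(s)/2$ for $u\ne1$. The class of $s$ therefore contributes $|f(s)|^2/(4q|T_\alpha|)$.

Sum this over such elements $s$, each with weight $2/|W|$. Extending the sum to all of $T_\alpha$ adds $O(q^{r-3})$ terms of size $O(q^{1-r})$, and gives the stated formula.
\end{proof}

We recall some facts on the characters of $\tilde G$; see \cite{DM,LS}. Let $\mu$ be the group of scalars in $\tilde G$, which is cyclic of order $q-\varepsilon$. The irreducible characters are partitioned into series indexed by the semisimple classes $(s)$ of $\tilde G$. Each is a linear combination of the characters $R_{\bT}(\theta)$ of its series. There are at most $r!$ of these, and they are pairwise orthogonal. If $s$ is regular, the series consists of one character $\pm R_{\bT}(\theta)$. The characters of $\tilde G/G$ correspond to the elements $z\in\mu$, and tensoring with them replaces $s$ by $zs$. Finally, the restriction of the central character to $Z$ corresponds to the class of $\det s$ in $\mu/\mu^r$, under an isomorphism between this group and the dual of $Z$.

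\begin{proposition}\label{minimum}
Let $\zeta$ correspond to the class of $(-1)^{r-1}\gamma$ in $\mu/\mu^r$, and let $e$ be the order of the class of $\gamma$. For large $q$,
\[
\nu(\B_\zeta)=\frac1r-\frac{N_e}{rq}+O(q^{-2}),\qquad\text{where}\quad
N_e=\begin{cases}r(r-1)/2&\text{if }e=1,\\ r/2&\text{if }e=2,\\ 0&\text{if }e>2.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\chi$ be an irreducible character of $G$. Choose an irreducible character $\tilde\chi$ of $\tilde G$ above it, with restriction $\psi$ to $G$. Since $\tilde G/G$ is cyclic, $\psi$ is a sum of $m$ distinct conjugates of $\chi$, where $m$ is the number of characters of $\tilde G/G$ that fix $\tilde\chi$. Such characters are trivial on $\mu G$, which has index $r$, so $m$ divides $r$. The conjugates of $\chi$ agree on semisimple elements. Hence
\begin{equation}\label{nu}
\nu(\chi)=\frac{\nu(\psi)}{m^2}=\frac1m-\frac{\sigma(\psi)}{m^2}.
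\end{equation}
Now $\tilde\chi$ is a combination of at most $r!$ Deligne--Lusztig characters, with coefficients of absolute value at most $1$. So Lemma \ref{norm} gives $\nu(\chi)=1/m+O(q^{-1})$. For large $q$ the minimum is therefore attained at a character with $m=r$, provided the block contains one.

Let $\tilde\chi$ lie in the series $(s)$. If $m=r$, the eigenvalues of $s$ are stable under multiplication by the $r$-th roots of unity. So the characteristic polynomial of $s$ is $X^r-\gamma$ for some $\gamma\in\mu$. Conversely, every such polynomial defines a regular class, whose unique character $\pm R_{\bT}(\theta)$ has $m=r$. Since $\det s=(-1)^{r-1}\gamma$, every block $\B_\zeta$ contains characters with $m=r$, and for all of them the class of $\gamma$ is the one in the statement.

Frobenius acts on the eigenvalues of $s$ by $\lambda\mapsto\lambda^{\varepsilon q}=\gamma^{(\varepsilon q-1)/r}\lambda$. This permutation has $r/e$ cycles of length $e$. The rational roots of $\bT$, up to sign, correspond to the two-element subsets that it stabilises. There are $N_e$ of them.

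Fix a rational root $\alpha$, and number the coordinates so that it involves the first two. Then $\langle f,f\rangle_{T_\alpha}$ is the number of pairs $w,w'\in W$ such that $\theta^w$ and $\theta^{w'}$ agree on $T_\alpha$. In the dual torus this condition reads
\[
s^w(s^{w'})^{-1}=\operatorname{diag}(\lambda\kappa,\lambda\kappa^{-1},\lambda,\dots,\lambda)\qquad\text{for some }\lambda,\kappa .
\]
Since $r\ge3$, the scalar $\lambda$ is a ratio of eigenvalues of $s$, hence an $r$-th root of unity. So $\lambda s^{w'}$ and $s^w$ are two arrangements of the same $r$ distinct eigenvalues, and they agree outside the first two positions. They are therefore equal, or differ by $s_\alpha$.

Conversely, fix $w$. Each of the $r$ values of $\lambda$ and each of the two alternatives gives an arrangement of the eigenvalues which satisfies the condition. These $2r$ arrangements are distinct and $\phi$-fixed. As $s$ is regular, each is $s^{w'}$ for a unique $w'\in W$. Thus $\langle f,f\rangle_{T_\alpha}=2r|W|$. Lemma \ref{norm} gives $\sigma(\psi)=rN_e/q+O(q^{-2})$, and the result follows from \eqref{nu}.
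\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Suppose there is a perfect isometry. By Lemma \ref{reduction}, $G=SL_r(\varepsilon q)$, where $r\ge3$ is a power of a prime $\ell$ and divides $q-\varepsilon$, and $\zeta$ has order $\ell$. In the cyclic group $\mu/\mu^r$, the class of $\gamma$ for $\B_1$ is that of $(-1)^{r-1}$. The class for $\B_\zeta$ differs from it by an element of order $\ell$.

If $\ell$ is odd, the two classes have orders $1$ and $\ell$. If $\ell=2$, they have orders $1$ and $2$, in some order. Since $r\ge3$, we have $N_1\ne N_\ell$ in both cases. By Proposition \ref{minimum}, $\nu(\B_1)\ne\nu(\B_\zeta)$ for large $q$, a contradiction.
\end{proof}

\begin{remark}
For $G=SU_3(q)$ with $3\mid q+1$, the Sylow $p$-subgroups have trivial intersection. So the three full defect blocks are stably equivalent of Morita type, by twisting with linear characters of the Borel subgroup as in Theorem \ref{exchange}. By Theorem \ref{higher}, for large $q$ the stable equivalences from the principal block to the other two do not lift to derived equivalences over $\mathbb O$.
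\end{remark}

\section{Examples}\label{examples}

\subsection{$SL_2(4)$}

Here $J=\{-1,0,1\}$, and $\nabla_2$ is uniserial with head $S_0$ and socle $S_2$. Theorem \ref{main} gives
\[
\Phi(U_0)\cong S_0,\qquad\Phi(U_1)\cong\nabla_2[1],\qquad\Phi(\nabla_1)\cong S_1.
\]
The remaining simple module $U_{-1}$ is the kernel of $\nabla_1\to U_1$. Its image is therefore a non-split extension of $S_1$ by $\nabla_2$, of dimension $5$.

The inverse of $\Theta$ sends $\Delta_b$ to $\nabla_{2-b}[1]$. Since $S_2$ is the cokernel of $\Delta_0\to\Delta_2$, we find that $\Theta^{-1}$ sends $S_0$, $S_1$, $S_2$ to $\nabla_2[1]$, $S_1[1]$, $S_2[2]$. These are the complexes listed in \cite[\S5.1]{Wong}.

\subsection{Further examples}

For the principal block of $SL_2(9)$ there is no perverse equivalence with the Brauer correspondent \cite[\S5.3.2.3]{CR}, so $\Phi$ is not perverse in general. It is described by the following table.
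\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|c|c|}\hline
$j$&$0$&$2$&$-2$&$4$\\ \hline
$X_j$&$U_0$&$U_1\otimes\Delta_1$&$\nabla_2$&$U_1\otimes\Delta_3$\\ \hline
$\Phi(X_j)$&$\nabla_0$&$\nabla_6[1]$&$\nabla_2$&$\nabla_4[1]$\\ \hline
virtual dimension of $\Phi(U_j)$&$1$&$-8$&$10$&$-8$\\ \hline
\end{tabular}
\end{center}

For $SL_3(4)$ with $p=2$, the conclusion of Theorem \ref{higher} holds even over $\F$. Every $2$-singular element is a central multiple of an element of one of four unipotent classes. The character values on these classes are as follows \cite{Atlas}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|c|}\hline
\multicolumn{2}{|c||}{$\B_1$}&\multicolumn{2}{c|}{$\B_\zeta$, $\zeta\neq1$}\\ \hline
degrees&values on $2A,4A,4B,4C$&degrees&values on $2A,4A,4B,4C$\\ \hline
$1$&$(1,1,1,1)$&$21$&$(5,1,1,1)$\\
$20$&$(4,0,0,0)$&$84$&$(4,0,0,0)$\\
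$35,35,35$&$(3,3,-1,-1)^\dagger$&$15,15,15$&$(-1,3,-1,-1)^\dagger$\\
$45,45$&$(-3,1,1,1)$&$45,45$&$(-3,1,1,1)$\\
$63,63$&$(-1,-1,-1,-1)$&$63,63$&$(-1,-1,-1,-1)$\\ \hline
\end{tabular}
\end{center}
In the rows marked $\dagger$, the three characters are obtained by permuting the last three entries cyclically.

A derived equivalence over $\F$ induces an isometry between the lattices of virtual projective characters. These are the virtual characters that vanish on the $2$-singular elements. A vector of norm $2$ in such a lattice comes from two characters whose rows agree up to sign. There are four such pairs in $\B_1$ and two in $\B_\zeta$. So the two blocks are not derived equivalent over $\F$.

\end{document}
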